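\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\K}{\mathcal K}
\newcommand{\LC}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\Aff}{\operatorname{Aff}(n)}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Quasi-Isometries and Stability\\ for Convex Bodies and Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the space of convex bodies in $\Rn$ with the symmetric difference metric is quasi-isometrically rigid. For $n\geq3$, every quasi-isometry agrees on all large bodies with one affine map, up to a bounded dilation. In the plane this holds for bi-Lipschitz bijections and fails for general quasi-isometries. We also classify the quasi-isometries of the space of log-concave functions with the $L^1$-metric. They are governed by the projective group together with duality, although all isometries are affine. Finally, we prove stability versions of the isometry theorems of Gruber and of Li and Mussnig. The order of the error is optimal for bodies and optimal up to a logarithm for functions.
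\end{abstract}

\section{Introduction}
Let $\K$ be the set of compact, convex subsets of $\Rn$ with non-empty interior, which we call \emph{convex bodies}. The basic affinely natural distance on $\K$ is the \emph{symmetric difference metric}
$$d_S(K,K')=V_n(K\Delta K'),$$
where $V_n$ denotes volume. By a theorem of Gruber \cite{gruber}, this metric determines the affine structure of $\Rn$: every distance-preserving map of $\K$ into itself comes from a volume-preserving element of the affine group $\Aff$. For the Hausdorff metric, see \cite{acf,gruber_lettl,schneider}.

Li and Mussnig \cite{li_mussnig} carried this theory over to coercive, lower semicontinuous, convex functions $u:\Rn\to\R\cup\{+\infty\}$ with full-dimensional domain. The central example of their metrics is $\int_{\Rn}|e^{-u}-e^{-v}|$. We write $\LC$ for the set of the corresponding log-concave functions $f=e^{-u}$ and $\|\cdot\|$ for the $L^1$-norm. They proved that the distance-preserving maps of $\LC$ into itself are exactly the maps
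$$f\mapsto\alpha_\#f:=\frac{f\circ\alpha^{-1}}{|\det\alpha|},\qquad\alpha\in\Aff.$$

Both proofs rest on exact identities, which force tilings by parallelotopes to be preserved. We ask whether the geometry of $\Rn$ can still be recovered when distances are only known approximately, even up to an arbitrarily large factor. For $L\geq1$ and $A\geq0$, a map $I$ of a metric space into itself is an \emph{$(L,A)$-embedding} if
$$L^{-1}d(x,y)-A\leq d(I(x),I(y))\leq L\,d(x,y)+A$$
for all $x,y$. It is an \emph{$(L,A)$-quasi-isometry} if, in addition, every point has distance at most $A$ from some point of the image. For $A=0$ the quasi-isometries are the bi-Lipschitz bijections. Let $\lambda*K$ denote the dilate of $K$ by the factor $\lambda$ about its centroid.

\begin{theorem}\label{thm:bodies}
Let $n\geq3$, or let $n=2$ and $A=0$. There is a constant $C=C(n,L)$ such that for every $(L,A)$-quasi-isometry $I:\K\to\K$ there is a unique $\alpha\in\Aff$ with
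$$I(K)\subseteq C*\alpha K\qquad\text{and}\qquad\alpha K\subseteq C*I(K)$$
for every $K\in\K$ with $V_n(K)\geq CA$.
\end{theorem}

One affine map serves for bodies of all positions and eccentricities and, if $A=0$, of all sizes. The statement is false for $n=1$, and for general quasi-isometries if $n=2$.

For functions the answer is different. Let $X$ be the symmetric space of positive definite $(n+1)\times(n+1)$ matrices of determinant $1$, with its Riemannian distance $d$. For $n\geq2$ its isometry group $\Gamma\cong\operatorname{PGL}(n+1,\R)\rtimes\mathbb Z_2$ consists of the maps
$$P\mapsto SPS^T\qquad\text{and}\qquad P\mapsto SP^{-1}S^T,\qquad|\det S|=1.$$
For $f\in\LC$ let $E(f)\in X$ be the positive multiple of $\int_{\Rn}(x,1)\otimes(x,1)f(x)\,dx$ with determinant $1$. This matrix encodes the centroid and the covariance of $f$, that is, its inertia ellipsoid.

\begin{theorem}\label{thm:functions}
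Let $n\geq2$. There is a constant $C=C(n,L)$ such that for every $(L,A)$-quasi-isometry $I:\LC\to\LC$ there is a unique $\gamma\in\Gamma$ with
\begin{equation}\label{eq:main}
d\big(E(I(f)),\gamma E(f)\big)\leq C\qquad\text{and}\qquad C^{-1}\|f\|\leq\|I(f)\|\leq C\|f\|
\end{equation}
for every $f\in\LC$ with $\|f\|\geq CA$. Conversely, $\Gamma$ acts on $\LC$ by integral-preserving, uniformly bi-Lipschitz bijections $I_\gamma$ such that $I_\gamma$ and $\gamma$ satisfy \eqref{eq:main} for every $f\in\LC$.
\end{theorem}

Thus $\LC$ has symmetries that its isometries do not reveal. For example, $P\mapsto P^{-1}$ yields a bi-Lipschitz involution that coarsely replaces centered inertia ellipsoids by their polars. The existence and uniqueness statements give the following.

\begin{corollary}
Let $n\geq2$ and call a map bounded if it moves all inertia ellipsoids by a uniformly bounded distance in $X$. Modulo bounded maps, the group of bi-Lipschitz bijections of $\K$ is $\Aff$, and that of $\LC$ is $\operatorname{PGL}(n+1,\R)\rtimes\mathbb Z_2$.
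\end{corollary}

For small distortion the additional symmetries disappear, no surjectivity is needed, and we obtain estimates in the original metrics.

\begin{theorem}\label{thm:stability}
For $n\geq2$ there is a constant $C=C(n)$ such that the following hold for $0<\eps\leq\frac12$.
\begin{enumerate}
\item[(a)] If $I:\K\to\K$ is a $(1+\eps,A)$-embedding, where $A=0$ if $n=2$, then there is $\alpha\in\Aff$ such that
$$d_S(I(K),\alpha K)\leq C\eps\,V_n(K)+\eps^{-C}A\qquad\text{for every }K\in\K.$$
\item[(b)] If $I:\LC\to\LC$ is a $(1+\eps,A)$-embedding, then there is $\alpha\in\Aff$ such that
$$\|I(f)-\alpha_\#f\|\leq C\eps\log(1/\eps)\,\|f\|+\eps^{-C}A\qquad\text{for every }f\in\LC.$$
\end{enumerate}
\end{theorem}

In neither part can the coefficient of the first term be $o(\eps)$.

Stability questions for isometries go back to Hyers and Ulam \cite{hyers_ulam} and John \cite{john}. In John's Euclidean theorem the approximating motion depends on the ball under consideration, whereas here $\alpha$ is global. The closest earlier result on convex functions that we know is due to Florentin and Segal \cite{florentin_segal}, who describe bijections that almost preserve or reverse the order. No assumption on the order is made here.

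Theorems~\ref{thm:bodies} and~\ref{thm:functions} rely on the rigidity theorem of Kleiner and Leeb \cite{kleiner_leeb} for symmetric spaces of higher rank. Theorem~\ref{thm:stability} relies on the theorems of Gruber and of Li and Mussnig. The description of means and covariances by matrices of size $n+1$ is taken from the geometry of normal distributions \cite{calvo_oller,lmr}.

\begin{remark}
Our constants come from compactness arguments and are not effective. Among the metrics $\delta_{\zeta,p}$ of \cite{li_mussnig} we treat only $\zeta(t)=e^{-t}$, $p=1$. We do not know whether the logarithm in Theorem~\ref{thm:stability}(b) is needed.
\end{remark}

Section~\ref{se:prelim} contains background on ellipsoids and log-concave functions. Theorems~\ref{thm:bodies} and~\ref{thm:functions} are proved in Section~\ref{se:qi}, and Theorem~\ref{thm:stability} in Section~\ref{se:stability}. The examples on sharpness are in Section~\ref{se:examples}.

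\section{Preliminaries}\label{se:prelim}
Unless stated otherwise, $n\geq2$. We write $B$ for the Euclidean unit ball, and $|\beta-\id|=\max_{x\in B}|\beta x-x|$ for $\beta\in\Aff$. The positive constants $c,C$ may change from line to line. They depend only on $n$ and, in Section~\ref{se:qi}, on $L$.

\subsection{Ellipsoids}
We use standard facts on $X=\operatorname{SL}(n+1,\R)/\operatorname{SO}(n+1)$; see \cite{bridson_haefliger,eberlein}. It is an irreducible symmetric space of non-compact type and rank $n$. We have $d(P,P')^2=\sum_i\log^2\lambda_i$, where the $\lambda_i$ are the eigenvalues of $P^{-1}P'$. The only isometry of $X$ with bounded displacement is the identity.

\begin{theorem}[\cite{kleiner_leeb}, Theorem 1.1.3; see also \cite{eskin_farb}]\label{thm:kl}
For $n\geq2$, every $(L,A)$-quasi-isometry of $X$ lies within uniform distance $D(n,L,A)$ of an element of $\Gamma$.
\end{theorem}

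We regard $\Aff$ as a subgroup of $\Gamma$ by assigning to $\alpha(x)=\phi x+b$ the matrix
$$S=|\det\phi|^{-1/(n+1)}\begin{pmatrix}\phi&b\\0&1\end{pmatrix}.$$
By the Cholesky decomposition, the group $T$ of those $\alpha$ for which $\phi$ is upper triangular with positive diagonal acts simply transitively on $X$. The stabilizer of the unit matrix in $\Aff$ is $\operatorname{O}(n)$. We therefore \emph{identify $X$ with the set of ellipsoids in $\Rn$}, with $B$ corresponding to the unit matrix. The sets $\{\alpha\in\Aff\colon d(\alpha B,B)\leq R\}$ are compact. We let $\tau_P\in T$ be the element with $\tau_PB=P$; the map $P\mapsto\tau_P$ is a diffeomorphism.

If $e$ is the last basis vector of $\R^{n+1}$, then
$$V_n(P)=V_n(B)\,\langle Pe,e\rangle^{-(n+1)/2}.$$
In particular, $\log V_n$ is Lipschitz on $X$. Along a geodesic, $\langle Pe,e\rangle$ is a non-negative combination of exponentials. Hence the sets
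$$X_t=\{P\in X\colon V_n(P)>t\},\qquad t\geq0,$$
are geodesically convex.

\begin{lemma}\label{le:affine}
If $\gamma\in\Gamma$ and $\log V_n\circ\gamma-\log V_n$ is bounded on $X$, then $\gamma\in\Aff$.
\end{lemma}
\begin{proof}
Write $\gamma P=SP^{\pm1}S^T$ and $v=S^Te$. The quotient $\langle P^{\pm1}v,v\rangle/\langle Pe,e\rangle$ is bounded. Take $P=\operatorname{diag}(s,\ldots,s,s^{-n})$ with $s\to\infty$. For the negative sign the quotient is at least $s^{n-1}|v|^2$, which is impossible. For the positive sign, boundedness forces $v\in\R e$, which means that $\gamma\in\Aff$.
\end{proof}

\subsection{Log-Concave Functions}
We identify $K\in\K$ with $\one_K\in\LC$, so that $d_S(K,K')=\|\one_K-\one_{K'}\|$. The letter $\F$ stands for either $\K$ or $\LC$. A \emph{similarity} of $\F$ is a map $f\mapsto a\,f\circ\alpha^{-1}$ with $\alpha\in\Aff$ and $a>0$, where $a=1$ if $\F=\K$. It multiplies all distances by $a|\det\alpha|$.

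As an ellipsoid, $E(f)=b+\Sigma^{1/2}B$, where $b$ and $\Sigma$ are the centroid and the covariance matrix of $f/\|f\|$. Thus $E(a\,f\circ\alpha^{-1})=\alpha E(f)$, and the pseudo-metric
$$\rho(f,g)=d(E(f),E(g))+\big|\log\|f\|-\log\|g\|\big|$$
is invariant under similarities. Call $f$ \emph{isotropic} if $\|f\|=1$ and $E(f)=B$. Every isotropic $f\in\LC$ satisfies
\begin{equation}\label{eq:envelope}
c\,\one_{cB}(x)\leq f(x)\leq Ce^{-c|x|}
\end{equation}
for $x\in\Rn$; see \cite[Theorem 5.14]{lovasz_vempala} and \cite[Theorem 2]{kim_samworth}. For $K\in\K$ it follows that
\begin{equation}\label{eq:sandwich}
c*E(K)\subseteq K\subseteq C*E(K).
\end{equation}
We write $f\wedge g$ for the pointwise minimum.

\begin{lemma}\label{le:basic}
Let $R,\theta>0$.
\begin{enumerate}
\item[(a)] The map $E$ is continuous, and closed $\rho$-balls in $\F$ are compact in $L^1$.
\item[(b)] If $\|f\wedge g\|\geq\theta\max\{\|f\|,\|g\|\}$, then $\rho(f,g)\leq C(n,\theta)$.
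\item[(c)] There is $N=N(n,R,\theta)$ such that any $f,g\in\F$ with $\rho(f,g)\leq R$ are joined by a chain $f=f_0,\ldots,f_N=g$ in $\F$ with $\|f_i-f_{i+1}\|<\theta\min\{\|f_i\|,\|f_{i+1}\|\}$.
\item[(d)] If $d(E(f),B)\leq R$ and $|\beta-\id|\leq\frac12$, then $\|\beta_\#f-f\|\leq C(n,R)\,|\beta-\id|\,\|f\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Convergence in $\LC$ is equivalent to epi-convergence of the convex functions, and a convergent sequence has a common exponentially decaying majorant \cite[Theorem 1.1 and Lemma 2.9]{li_mussnig}. Hence $E$ is continuous. By \eqref{eq:envelope} and the selection theorem \cite[Theorem 2.15]{li_mussnig}, the isotropic functions form a compact set. A closed $\rho$-ball in $\LC$ is the image of this set under a compact set of similarities, and $\K$ is closed in $\LC$.

(b) We may assume that $f$ is isotropic and that $g=m\,\alpha_\#g_0$ with $g_0$ isotropic. Then $\theta\leq m\leq1/\theta$. Choose $r$ such that isotropic functions have integral at most $\theta/4$ outside $rB$. The integral of $f\wedge g$ over $Z=rB\cap\alpha(rB)$ is at least $\frac\theta2\max\{1,m\}$, so \eqref{eq:envelope} gives
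$$V_n(Z)\geq c\,\theta\max\{1,|\det\alpha|\}.$$
Since $Z\subseteq rB$, the volume of $\alpha(rB)$ is bounded above and its semi-axes are bounded below. Hence they are also bounded above. As $\alpha(rB)$ meets $rB$, the map $\alpha$ lies in a compact set.

(c) The space $\K$ is connected through Minkowski combinations. Any $f\in\LC$ is joined to $\K$ by restricting it to balls that shrink to a ball $K$ in the interior of its support, and then using $f^s\one_K$, $s\in[0,1]$. So $\F$ is connected. The elements that can be reached from a fixed one by a chain with $N$ steps form an increasing sequence of open sets. Their union is also closed, so they cover $\F$, and every compact set lies in one of them. After a similarity, $f$ and $g$ belong to a compact set that depends only on $n$ and $R$.

(d) Let $\|f\|=1$ and $\delta=|\beta-\id|$, and let the constants depend on $R$. The convex set $K_s=\{f\geq s\}$ is empty for $s>C$. Otherwise it lies in $r(s)B$, where $r(s)=c^{-1}\log(C/s)$. The map $\beta$ moves its points by at most $\delta(1+r(s))$, so the Steiner formula gives $V_n(K_s\Delta\beta K_s)\leq C\delta(1+r(s))^n$. Now integrate over $s$ and use $|\det\beta|=1+O(\delta)$.
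\end{proof}

\section{Quasi-Isometries}\label{se:qi}
We first show that every $(L,A)$-embedding of $\F$ induces a coarsely Lipschitz map of ellipsoids. For bodies and $A>0$ this map is only controlled on a set $X_t$, where Theorem~\ref{thm:kl} does not apply. Section~\ref{subse:affinities} provides the local-to-global principle that closes this gap.

\subsection{Preserving Measure}
The use of an infinite family of disjoint bodies in the next proof goes back to Gruber \cite{gruber}; see also \cite[Section 4.2]{li_mussnig}.

\begin{lemma}\label{le:mass}
If $I:\F\to\F$ is an $(L,A)$-embedding, then for every $f\in\F$
$$L^{-1}\|f\|-3L^2A\leq\|I(f)\|\leq L\|f\|+2L^2A.$$
\end{lemma}
\begin{proof}
Let $m>LA/2$ and let $g_1,g_2,\ldots$ be pairwise disjoint balls of volume $m$. The functions $I(g_k)$ are bounded in $L^1$ and have mutual distances at least $2m/L-A>0$. By Lemma~\ref{le:basic}(a), $\rho(I(f),I(g_k))\to\infty$. By part (b), $\|I(f)\wedge I(g_k)\|\to0$. Hence
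$$\|I(f)\|\leq\|I(f)-I(g_k)\|+o(1)\leq L(\|f\|+m)+A+o(1).$$
Letting $k\to\infty$ and then $m\to LA/2$ gives the upper bound. The lower bound follows from $\|I(f)\|\geq\|I(f)-I(g)\|-\|I(g)\|$ with $\|g\|\to0$.
\end{proof}

Replacing $A$ by $3L^2A$ does not affect our theorems. From now on we therefore set $I(0)=0$ and assume that $I$ is an $(L,A)$-embedding of $\F\cup\{0\}$.

\begin{lemma}\label{le:coarse}
If $I:\F\to\F$ is an $(L,A)$-embedding, then
$$\rho(I(f),I(g))\leq C\rho(f,g)+C\qquad\text{whenever }\|f\|,\|g\|\geq CA.$$
\end{lemma}
\begin{proof}
Suppose first that $\rho(f,g)\leq R$, where $R$ depends only on $n$. Take a chain as in Lemma~\ref{le:basic}(c) with $\theta=1/(8L^2)$. For $C$ large, $\|f_i\|\geq2^{-N}\|f\|\geq8LA$, and so
$$\|I(f_i)-I(f_{i+1})\|\leq\frac{\|f_i\|}{4L}\leq\frac12\|I(f_i)\|.$$
Lemma~\ref{le:basic}(b) with $\theta=\frac13$ now bounds each $\rho(I(f_i),I(f_{i+1}))$, and therefore $\rho(I(f),I(g))$.

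In general, divide the geodesic from $E(f)$ to $E(g)$ into $\lfloor\rho(f,g)\rfloor+1$ equal pieces. If $\F=\K$, regard the division points as convex bodies. By \eqref{eq:sandwich} and the convexity of the sets $X_t$, their volumes are at least $c\min\{\|f\|,\|g\|\}$. If $\F=\LC$, multiply their indicator functions by constants so that the integrals form a geometric progression from $\|f\|$ to $\|g\|$. In both cases $f$ and $g$ are joined by at most $\rho(f,g)+3$ steps to which the first part applies.
\end{proof}

For $P\in X$ let $\chi_P$ be the indicator function of $\sqrt{n+2}*P$, and let $\chi_{P,m}$ be its multiple with integral $m>0$. Then $E(\chi_P)=E(\chi_{P,m})=P$. We define the \emph{induced maps} of $I$ by
$$F(P)=E(I(\chi_P))\quad\text{if }\F=\K,\qquad F_m(P)=E(I(\chi_{P,m}))\quad\text{if }\F=\LC.$$
By Lemma~\ref{le:coarse}, if $V_n(K)$, $\|f\|$, $m$ and $m'$ are at least $CA$, then
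\begin{equation}\label{eq:induced}
\begin{gathered}
d\big(E(I(K)),F(E(K))\big)\leq C,\qquad d\big(E(I(f)),F_{\|f\|}(E(f))\big)\leq C,\\
\sup\nolimits_{P\in X}d(F_m(P),F_{m'}(P))<\infty.
\end{gathered}
\end{equation}

Now let $I$ be an $(L,A)$-quasi-isometry, and choose $\bar I(g)$ with $\|I(\bar I(g))-g\|\leq A$. Then $\bar I$ is an $(L,3LA)$-embedding and $\|\bar I(I(f))-f\|\leq2LA$. Let $\bar F$ and $\bar F_m$ be its induced maps. By Lemmas~\ref{le:basic}(b), \ref{le:mass} and~\ref{le:coarse}, for $P,P'\in X_{CA}$,
\begin{gather}
d(F(P),F(P'))\leq C\,d(P,P')+C,\qquad d(\bar F(F(P)),P)\leq C,\label{eq:qi}\\
|\log V_n(F(P))-\log V_n(P)|\leq C.\label{eq:height}
\end{gather}
The same holds with $F$ and $\bar F$ interchanged. For $m\geq CA$, the maps $F_m$ and $\bar F_m$ satisfy \eqref{eq:qi}, in both orders, on all of $X$.

\subsection{Affinities}\label{subse:affinities}
For $P=\tau B$ and $\beta\in\Aff$ put $|\beta|_P=|\tau^{-1}\beta\tau-\id|$, which does not depend on the choice of $\tau$. As in Mostow's strong rigidity theorem \cite{mostow}, the strategy of the next proof is to construct a map that preserves incidence. We obtain it by the graph transform method of hyperbolic dynamics.

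\begin{lemma}\label{le:glue}
Let $n\geq3$ and $t\geq0$, or let $n=2$ and $t=0$. Let $\delta>0$ be sufficiently small in terms of $n$. If the maps $\alpha_P\in\Aff$, $P\in X_t$, satisfy
$$|\alpha_P^{-1}\alpha_{P'}|_P\leq\delta\qquad\text{whenever }d(P,P')\leq1/\delta,$$
then there is $\alpha\in\Aff$ with $|\alpha_P^{-1}\alpha|_P\leq C\delta$ for every $P\in X_t$.
\end{lemma}
\begin{proof}
Call $\tau\in\Aff$ a \emph{frame} if $\tau B\in X_t$, and put $\sigma(\tau)=\alpha_{\tau B}\,\tau$. If $\tau$ and $\tau\psi$ are frames and $d(B,\psi B)\leq1/\delta$, then by assumption
\begin{equation}\label{eq:cocycle}
\sigma(\tau)^{-1}\sigma(\tau\psi)=\beta\psi\qquad\text{with}\qquad|\beta-\id|\leq\delta.
\end{equation}
For $\psi\in\operatorname{O}(n)$ we have $\beta=\id$. We consider affine subspaces, or flats, of dimension $k\leq n-1$, where $k=0$ is only allowed if $t=0$. Put $U_k=\R^k\times\{0\}$, and call a frame $\tau$ a frame \emph{of} the flat $\tau U_k$.

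The graphs of affine maps $a:\R^k\to\R^{n-k}$ form a normed space with norm $\max_{|x|\leq1}|a(x)|$. Let $W_k(r)$ be its closed ball of radius $r$, regarded as a set of $k$-flats. The map
$$\Lambda(x,y)=(2^nx,y/2),\qquad(x,y)\in\R^k\times\R^{n-k},$$
acts linearly on this space with norm at most $\frac12$. Since $\Aff$ acts smoothly on flats, a map $\beta$ as in \eqref{eq:cocycle} is $\frac32$-Lipschitz on $W_k(1)$ and moves its elements by at most $C_0\delta$, where $C_0=C_0(n)$. So $\beta\Lambda$ is a $\frac34$-contraction of $W_k(1)$ into itself, and it maps $W_k(2C_0\delta)$ into itself.

\smallskip
\emph{Step 1. For every $k$-flat $U$ there is a $k$-flat $U^*$ such that}
\begin{equation}\label{eq:flat}
\sigma(\tau)^{-1}U^*\in W_k(2C_0\delta)\qquad\text{for every frame $\tau$ of }U.
\end{equation}
Let $\tau$ be a frame of $U$. Since $\det\Lambda\geq1$ for $k\geq1$, all $\tau\Lambda^j$, $j\geq0$, are frames of $U$. By \eqref{eq:cocycle},
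$$\sigma(\tau)^{-1}\sigma(\tau\Lambda^j)=\beta_0\Lambda\,\beta_1\Lambda\cdots\beta_{j-1}\Lambda.$$
Hence the compact sets $\sigma(\tau\Lambda^j)W_k(1)$ decrease to a single flat $U_\tau$. It satisfies $\sigma(\tau)^{-1}U_\tau\in W_k(2C_0\delta)$ and $U_{\tau\Lambda^j}=U_\tau$.

It remains to show that $U_\tau$ does not depend on $\tau$. Let $\tau\psi$ be another frame of $U$, so that $\psi U_k=U_k$. Passing to $\psi_j=\Lambda^{-j}\psi\Lambda^j$ preserves the diagonal blocks of $\psi$, and shrinks its one off-diagonal block and its translation part. If $\psi$ is close to the identity, then so are all $\psi_j$. By \eqref{eq:cocycle}, with $\beta$ depending on $j$,
$$\sigma(\tau\Lambda^j)^{-1}U_{\tau\psi}=\beta\psi_j\,\sigma(\tau\psi\Lambda^j)^{-1}U_{\tau\psi}\in\beta\psi_jW_k(2C_0\delta)\subseteq W_k(1)$$
for all $j$. Thus $U_{\tau\psi}=U_\tau$. The same argument applies to $\psi\in\operatorname{O}(k)\times\operatorname{O}(n-k)$, for which $\psi_j=\psi$. So $U_\tau$ is a locally constant function of the ellipsoid $\tau B$. It is constant because the ellipsoids in $X_t$ with center in $U$ form a connected set.

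\smallskip
\emph{Step 2. If $U\subset Y$ are flats of dimensions $k<l$, then $U^*\subset Y^*$.}
Let $\tau$ be a frame of both flats, and let $\Lambda$ be the map belonging to $k$. Then each $\tau\Lambda^j$ is a frame of both. Every flat in $W_l(1)$ contains a flat in $W_k(1)$. By \eqref{eq:flat}, the flat $Y^*$ therefore contains an element of $\sigma(\tau\Lambda^j)W_k(1)$ for every $j$. These elements converge to $U^*$.

\smallskip
\emph{Step 3. There is a map $\alpha:\Rn\to\Rn$ with $\alpha(\ell)\subseteq\ell^*$ for every line $\ell$ and}
\begin{equation}\label{eq:point}
|\sigma(\tau)^{-1}\alpha(\tau z)-z|\leq C\delta\qquad\text{for all frames $\tau$ and all }z\in B.
\end{equation}
It suffices to obtain \eqref{eq:point} for $z=0$. The general case then follows from \eqref{eq:cocycle}, with $\psi$ the translation by $z$. If $t=0$, define $\{\alpha(x)\}=\{x\}^*$ and use Steps 1 and 2.

If $t>0$, then $n\geq3$. Given $x$, take a frame with $\tau(0)=x$ and let $\ell_i=\tau(\R e_i)$ for $i=1,2,3$. By \eqref{eq:flat}, applied after permuting coordinates, the line $\sigma(\tau)^{-1}\ell_i^*$ is $C\delta$-close to $\R e_i$. So the lines $\ell_i^*$ have linearly independent directions, and by Step 2 any two of them are coplanar. They therefore pass through a common point $y$, and $|\sigma(\tau)^{-1}y|\leq C\delta$.

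For any line $\ell$ through $x$, the line $\ell^*$ is coplanar with each $\ell_i^*$. It contains $y$, since otherwise all three $\ell_i^*$ would lie in the plane spanned by $\ell^*$ and $y$. Thus $y$ is the unique common point of all these $\ell^*$. In particular it does not depend on $\tau$, and we put $\alpha(x)=y$.

\smallskip
\emph{Step 4. The map $\alpha$ is affine.}
Let $x\neq y$. Since $n\geq2$, there is a frame with $\tau(-e_1)=x$ and $\tau(e_1)=y$. By Step 3, $\alpha(x)\neq\alpha(y)$, and for $s\in[0,1]$
$$\alpha((1-s)x+sy)=(1-s')\alpha(x)+s'\alpha(y)\qquad\text{with}\qquad|s-s'|\leq\tfrac1{10}.$$
Hence $|\alpha(z)-\alpha(x)|\leq\frac35|\alpha(y)-\alpha(x)|$ for $z$ between $x$ and $\frac{x+y}2$. By iteration, $\alpha$ is continuous on every line and unbounded on every ray. Being injective, it maps every line onto a line. Its image is therefore a flat, which by \eqref{eq:point} lies in no hyperplane. So $\alpha$ is a bijection, and $\alpha\in\Aff$ by the fundamental theorem of affine geometry. Now \eqref{eq:point} is the required estimate.
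\end{proof}

\begin{proposition}\label{prop:local_global}
For every $D>0$ there is $R=R(n,D)$ with the following property. Let $n$ and $t$ be as in Lemma~\ref{le:glue} and let $F:X\to X$. Suppose that for every $P\in X_t$ there is $\alpha_P\in\Aff$ with
\begin{equation}\label{eq:local}
d(F(P'),\alpha_PP')\leq D\qquad\text{for all $P'\in X$ with }d(P,P')\leq R.
\end{equation}
Then there is $\alpha\in\Aff$ with $d(F(P),\alpha P)\leq D+1$ for every $P\in X_t$.
\end{proposition}
\begin{proof}
Fix $\delta$ so small that Lemma~\ref{le:glue} applies and its conclusion implies $d(\alpha_PP,\alpha P)\leq1$. The affine maps that move every point of the $r$-ball about $B$ in $X$ by at most $2D$ form a compact set. As $r\to\infty$ these sets decrease to $\{\id\}$. So for some $r$ all such maps $\beta$ satisfy $|\beta-\id|\leq\delta$.

Put $R=r+1/\delta$. If $P,P'\in X_t$ and $d(P,P')\leq1/\delta$, then $\alpha_P^{-1}\alpha_{P'}$ moves every point of the $r$-ball about $P$ by at most $2D$. Hence $|\alpha_P^{-1}\alpha_{P'}|_P\leq\delta$, and Lemma~\ref{le:glue} completes the proof.
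\end{proof}

\subsection{Proof of Theorem~\ref{thm:bodies}}
Let $D=D(n,L)$ be the constant determined below, and let $R=R(n,D)$. We claim that there is $N=N(n,L)$ such that the induced map $F$ satisfies \eqref{eq:local} at every $P\in X_{NA}$.

Otherwise there are $(L,A_j)$-quasi-isometries with induced maps $F_j$, and ellipsoids $P_j$ with $V_n(P_j)>jA_j$, at which \eqref{eq:local} fails. Choose $\tau_j,\tau_j'\in\Aff$ with $\tau_jB=P_j$ and $\tau_j'B=F_j(P_j)$, and put
$$G_j=(\tau_j')^{-1}F_j\tau_j,\qquad\bar G_j=\tau_j^{-1}\bar F_j\tau_j'.$$
Then $G_j(B)=B$. On any given bounded set and for large $j$, the maps $G_j,\bar G_j$ satisfy \eqref{eq:qi} and \eqref{eq:height} in both orders, with constants depending only on $n$ and $L$. They therefore have pointwise limits $G,\bar G$ along a free ultrafilter, and these limits satisfy such estimates on all of $X$. In particular, $G$ is a quasi-isometry.

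By Theorem~\ref{thm:kl}, $G$ lies within distance $D_0(n,L)$ of some $\gamma\in\Gamma$. By \eqref{eq:height} and Lemma~\ref{le:affine}, $\gamma\in\Aff$. For infinitely many $j$, the map $G_j$ is within distance $1$ of $G$ on a finite $1$-net of the $R$-ball about $B$. By \eqref{eq:qi}, it is then within distance $D:=D_0+2C+2$ of $\gamma$ on the whole ball. This $D$ does not depend on $R$. So $\tau_j'\gamma\tau_j^{-1}$ satisfies \eqref{eq:local} at $P_j$, a contradiction.

Proposition~\ref{prop:local_global} with $t=NA$ and \eqref{eq:induced} now give $\alpha\in\Aff$ with
$$d\big(E(I(K)),E(\alpha K)\big)\leq C\qquad\text{whenever }V_n(K)\geq CA.$$
By \eqref{eq:sandwich} this yields both inclusions.

If $\alpha'$ is another such map, then the inclusions for ellipsoids show that $\beta=\alpha^{-1}\alpha'$ has $|\beta|_P$ bounded on some $X_t$. If $\beta x\neq x$ for some $x$, this is contradicted by ellipsoids in $X_t$ with center $x$ that are very thin in the direction $\beta x-x$. Hence $\alpha'=\alpha$.\hfill\qedsymbol

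\subsection{Proof of Theorem~\ref{thm:functions}}
For $m\geq CA$ the map $F_m$ is a quasi-isometry of $X$ with constants depending only on $n$ and $L$. By Theorem~\ref{thm:kl} it lies within distance $C$ of some $\gamma_m\in\Gamma$. Isometries of $X$ at bounded distance from each other coincide. So \eqref{eq:induced} shows that $\gamma_m$ does not depend on $m$, and together with Lemma~\ref{le:mass} it gives \eqref{eq:main}. Uniqueness holds for the same reason.

\medskip
For the converse we need a Lipschitz substitute for $E$, since moments are too sensitive to the tails of a function. For $f\in\LC$ define
$$w_f(P)=\Big(\Big\|\frac f{\|f\|}\wedge\chi_{P,1}\Big\|-\theta\Big)_+,\qquad P\in X.$$
By \eqref{eq:envelope} we can fix $\theta=\theta(n)>0$ such that $w_f\geq\theta$ on the $\theta$-ball about $E(f)$. By Lemma~\ref{le:basic}(b), $w_f$ vanishes outside the $C$-ball about $E(f)$. Moreover, $|w_f-w_g|\leq2q$, where $q=\|f-g\|/\|f\|$.

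Let $\pi(f)\in X$ be the barycenter of the probability measure whose density with respect to the Riemannian volume is proportional to $w_f$. In a Hadamard manifold the barycenter commutes with isometries and is $1$-Lipschitz for the $L^1$-Wasserstein distance \cite[Theorem 6.3]{sturm}. If $q\leq\frac12$, then the measures belonging to $f$ and $g$ are supported in a common ball of radius $C$ and differ by at most $Cq$ in total variation. Hence
$$\pi(\alpha_\#f)=\alpha\pi(f),\qquad d(\pi(f),E(f))\leq C,\qquad d(\pi(f),\pi(g))\leq Cq\quad\text{if }q\leq\tfrac12.$$
For $\gamma\in\Gamma$ put
$$I_\gamma(f)=\big(\tau_{\gamma\pi(f)}\,\tau_{\pi(f)}^{-1}\big)_\#f.$$
Then $\|I_\gamma(f)\|=\|f\|$ and $\pi(I_\gamma(f))=\gamma\pi(f)$. This gives \eqref{eq:main} and shows that $\gamma\mapsto I_\gamma$ is an action.

It remains to prove that $\|I_\gamma(f)-I_\gamma(g)\|\leq C\|f-g\|$. For $q\geq c$ this holds because integrals are preserved. For $q<c$, the elements
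$$\beta=\tau_{\pi(f)}^{-1}\tau_{\pi(g)}\qquad\text{and}\qquad\beta'=\tau_{\gamma\pi(f)}^{-1}\tau_{\gamma\pi(g)}$$
of $T$ both move $B$ by the distance $d(\pi(f),\pi(g))$. Thus $|\beta-\id|$ and $|\beta'-\id|$ are at most $Cq$. Put $f_0=(\tau_{\pi(f)}^{-1})_\#f$ and $g_0=(\tau_{\pi(g)}^{-1})_\#g$, so that $\|f_0-\beta_\#g_0\|=\|f-g\|$. By Lemma~\ref{le:basic}(d),
$$\|I_\gamma(f)-I_\gamma(g)\|=\|f_0-\beta'_\#g_0\|\leq\|f_0-\beta_\#g_0\|+Cq\|g\|\leq C\|f-g\|,$$
which completes the proof.\hfill\qedsymbol

\section{Stability}\label{se:stability}
In this section $I:\F\to\F$ is a $(1+\eps,A)$-embedding as in Theorem~\ref{thm:stability}. We first find $\alpha$ with a bounded error. A decomposition into cubes then makes the error small.

\subsection{A Coarse Estimate}
\begin{lemma}\label{le:small}
There is $\eps_0=\eps_0(n)>0$ such that, if $\eps\leq\eps_0$, some $\alpha\in\Aff$ satisfies
$$d\big(E(I(f)),\alpha E(f)\big)\leq C\qquad\text{whenever }\|f\|\geq CA.$$
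\end{lemma}
\begin{proof}
Let $D=1$ and $R=R(n,1)$. We claim that for small $\eps_0$ condition \eqref{eq:local} holds for $F$ at every $P\in X_{A/\eps_0}$, and for $F_m$ at every $P\in X$ if $m>A/\eps_0$. The lemma then follows from Proposition~\ref{prop:local_global} and \eqref{eq:induced}. For functions the proposition is used with $t=0$, and the resulting map does not depend on $m$, by \eqref{eq:induced}.

If the claim is false, there are $(1+1/j,A_j)$-embeddings $I_j$ and functions $f_j=\chi_{P_j}$, respectively $f_j=\chi_{P_j,m_j}$, such that $A_j/\|f_j\|\to0$ and \eqref{eq:local} fails at $P_j$. Compose $I_j$ on both sides with similarities that have reciprocal factors. In this way we may assume that $P_j=B$, $m_j=1$ and $A_j\to0$. By Lemma~\ref{le:mass} and \eqref{eq:sandwich}, after a further composition with an isometry of $\F$, the elements $I_j(f_j)$ stay in a $\rho$-ball.

By Lemmas~\ref{le:coarse} and~\ref{le:basic}(a), the sequence $I_j(g)$ is relatively compact in $\F$ for every $g\in\F$. The diagonal argument of Arzel\`a and Ascoli gives a subsequence that converges, uniformly on compact sets, to a distance-preserving map $\F\to\F$. By Gruber's theorem \cite{gruber}, respectively \cite[Theorem 1.2]{li_mussnig}, the limit is $\beta_\#$ for some $\beta\in\Aff$. Since $E$ is continuous, the induced maps converge to $\beta$ uniformly on the $R$-ball about $B$. This is a contradiction.
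\end{proof}

\subsection{Partitions}
Let $\eps\leq\eps_0$ and put $J=(\alpha^{-1})_\#\circ I$. This map sends $\F\cup\{0\}$ to $\LC\cup\{0\}$, fixes $0$, and satisfies
\begin{equation}\label{eq:J}
\begin{gathered}
\big|\|J(f)-J(g)\|-\|f-g\|\big|\leq\eps\|f-g\|+A,\\
d\big(E(J(f)),E(f)\big)\leq C\quad\text{if $f\in\F$ and }\|f\|\geq CA.
\end{gathered}
\end{equation}
Only these properties will be used. They are preserved under conjugation by similarities, with $A$ rescaled accordingly. Functions that agree almost everywhere are identified.

\begin{lemma}\label{le:additive}
If $f\in\F$ and the cube $Q$ is divided into $2^n$ congruent cubes $Q_i$, then
$$\Big\|J(f\one_Q)-\sum\nolimits_iJ(f\one_{Q_i})\Big\|\leq C\big(\eps\|f\one_Q\|+A\big).$$
\end{lemma}
\begin{proof}
The division is obtained by $2^n-1$ successive cuts with hyperplanes, so it suffices to treat one cut $g=g_1+g_2$. Put $h=J(g)$, $h_i=J(g_i)$ and $\omega=\eps\|g\|+A$. The mutual distances of $0,h,h_1,h_2$ differ from those of $0,g,g_1,g_2$ by at most $\omega$. Hence
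\begin{align*}
2\|(h_i-h)_+\|&=\|h_i-h\|+\|h_i\|-\|h\|\leq3\omega,\\
2\|h_1\wedge h_2\|&=\|h_1\|+\|h_2\|-\|h_1-h_2\|\leq3\omega,
\end{align*}
and $|\int(h_1+h_2-h)|\leq3\omega$. Since
$$(h_1+h_2-h)_+\leq(h_1-h)_++(h_2-h)_++h_1\wedge h_2,$$
we obtain $\|h_1+h_2-h\|\leq12\omega$.
\end{proof}

For every cube $Q$ we have
\begin{equation}\label{eq:tail}
\int_{\Rn\setminus(\lambda*Q)}J(\one_Q)\leq C\big(\eps V_n(Q)+A\big),
\end{equation}
where $\lambda\geq2$ is a constant depending on $n$ if $\F=\K$, and $\lambda=1/\eps$ if $\F=\LC$. Indeed, this is clear for $V_n(Q)<CA$. Otherwise the integral vanishes for $\F=\K$ by \eqref{eq:sandwich} and \eqref{eq:J}, while for $\F=\LC$ the bound follows from \eqref{eq:J} and Chebyshev's inequality.

Apart from $A$, the cost of a subdivision in Lemma~\ref{le:additive} is proportional to the mass that is divided. In a decomposition of Whitney type these costs are summable.

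\begin{proposition}\label{prop:indicator}
If $f=a\one_K\in\F$ with $a>0$ and $K\in\K$, then
$$\|J(f)-f\|\leq C\eps\log\lambda\,\|f\|+\eps^{-C}A.$$
\end{proposition}
\begin{proof}
After conjugation by a similarity we may assume that $a=1$, $K\subseteq[0,1]^n$ and $V_n(K)\geq c$. We claim that for every convex set $Z\subseteq K$
\begin{equation}\label{eq:discrepancy}
\Big|\int_Z(J(f)-f)\Big|\leq C\eps\log\lambda+\eps^{-C}A.
\end{equation}
Call a dyadic cube $Q\subseteq[0,1]^n$ \emph{bad} if $\lambda*Q$ meets $\bd K\cup\bd Z$. Let $N$ be minimal with $2^{-N}\leq\eps/\lambda$. Starting from $[0,1]^n$, subdivide every bad cube until the side length $2^{-N}$ is reached. Let $\mathcal Q$ be the resulting partition. At most $\eps^{-C}$ cubes occur in this process.

Since $K$ and $Z$ are convex, the bad cubes of side length $2^{-j}$ have total volume at most $C\min\{1,\lambda2^{-j}\}$. The sum of these bounds over $j\geq0$ is at most $C\log\lambda$. By Lemma~\ref{le:additive},
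$$\Big\|J(f)-\sum_{Q\in\mathcal Q}J(f\one_Q)\Big\|\leq C\eps\log\lambda+\eps^{-C}A.$$
The bad cubes in $\mathcal Q$ have total volume at most $C\eps$. The sum of $\|J(f\one_Q)\|+\|f\one_Q\|$ over them is therefore at most $C\eps+\eps^{-C}A$. For every other $Q\in\mathcal Q$, the function $f\one_Q$ is $0$ or $\one_Q$, and $\lambda*Q$ is contained in $Z$ or disjoint from $Z$. By \eqref{eq:J} and \eqref{eq:tail},
$$\Big|\int_Z\big(J(f\one_Q)-f\one_Q\big)\Big|\leq C\big(\eps V_n(Q)+A\big).$$
Summation proves \eqref{eq:discrepancy}.

We also have $|\int_{\Rn}(J(f)-f)|\leq\eps+A$. So \eqref{eq:discrepancy} with $Z=K$ bounds the integral of $J(f)$ outside $K$. The set $Z=K\cap\{J(f)>1\}$ is convex because $J(f)$ is log-concave, and \eqref{eq:discrepancy} for this set bounds the integral of $(J(f)-f)_+$ over $K$. The statement follows from
$$\|J(f)-f\|=2\|(J(f)-f)_+\|-\int_{\Rn}(J(f)-f).\qedhere$$
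\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}
For $\eps>\eps_0$ both statements hold with $\alpha=\id$, by Lemma~\ref{le:mass}. Let $\eps\leq\eps_0$ and take $\alpha$ from Lemma~\ref{le:small}.

(a) Lemmas~\ref{le:mass} and~\ref{le:small}, applied to a large ball, show that $|\det\alpha|\leq C$. Therefore
$$d_S(I(K),\alpha K)\leq C\big\|\one_{I(K)}-|\det\alpha|^{-1}\one_{\alpha K}\big\|=C\|J(\one_K)-\one_K\|.$$
Now apply Proposition~\ref{prop:indicator}, in which $\lambda$ is a constant.

(b) After conjugation we may assume that $f$ is isotropic. Let $Q_0=[-1/\eps,1/\eps]^n$, so that $\|f-f\one_{Q_0}\|\leq C\eps$. Subdivide $Q_0$ dyadically, in at most $C\log(1/\eps)$ generations, into congruent cubes $Q$ of diameter at most $\eps$. There are at most $\eps^{-C}$ of them. By \eqref{eq:J} and Lemma~\ref{le:additive},
$$\Big\|J(f)-\sum\nolimits_QJ(f\one_Q)\Big\|\leq C\eps\log(1/\eps)+\eps^{-C}A.$$
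Let $a_Q$ be the mean of $f$ over $Q$. By Lemma~\ref{le:basic}(d),
$$\sum\nolimits_Q\|(f-a_Q)\one_Q\|\leq2^n\sup_{|y|\leq\eps}\|f(\cdot+y)-f\|\leq C\eps.$$
By \eqref{eq:J} and Proposition~\ref{prop:indicator}, applied to $a_Q\one_Q$ if $a_Q>0$,
$$\|J(f\one_Q)-f\one_Q\|\leq3\|(f-a_Q)\one_Q\|+C\eps\log(1/\eps)\,\|f\one_Q\|+\eps^{-C}A.$$
Summing over $Q$ gives
$$\|I(f)-\alpha_\#f\|=\|J(f)-f\|\leq C\eps\log(1/\eps)+\eps^{-C}A,$$
as claimed.\hfill\qedsymbol

\section{Further Examples}\label{se:examples}
For $n=1$, every bi-Lipschitz homeomorphism of $\R$ acts on $\K$ with the same constants. So Theorem~\ref{thm:bodies} and Theorem~\ref{thm:stability}(a) fail on the line.

In the remaining examples we put $q=d_S(K,K')/V_n(K)$ and use that
\begin{equation}\label{eq:lip}
d(E(K),E(K'))\leq Cq\qquad\text{if }q\leq\tfrac12.
\end{equation}
To see this, assume $E(K)=B$. By Lemma~\ref{le:basic}(b) and \eqref{eq:sandwich}, $E(K')$ lies in a compact set and both bodies lie in $CB$. So their moments of order at most two differ by at most $Cq$.

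\begin{example}
Theorem~\ref{thm:bodies} fails for general quasi-isometries in the plane. For $K\subset\R^2$ define $z(K)=x+iy$, $y>0$, by requiring that the linear part of $\tau_{E(K)}$ be a multiple of $\left(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\right)$. Put
$$I(K)=K+|z(K)|^{1/2}e_1.$$
For small $q$, the map $\tau_{E(K)}^{-1}\tau_{E(K')}$ is $Cq$-close to the identity by \eqref{eq:lip}. This gives $|z(K)-z(K')|\leq Cqy$, so the two translation vectors differ by at most $Cqy^{1/2}$. The width of $K$ in the direction $e_2$ is at most $C(V_2(K)/y)^{1/2}$. Therefore
$$d_S(I(K),I(K'))\leq d_S(K,K')+Cq\,V_2(K)^{1/2}\leq C\,d_S(K,K')+C.$$
For $q\geq c$ the final bound holds because $I$ preserves area. The same argument applies to the inverse map $K\mapsto K-|z(K)|^{1/2}e_1$, so $I$ is a quasi-isometry.

Centered ellipses of a fixed large area with $z=x+iy$ collapse onto the line $\ell_x=\R(x,1)$ as $y\to0$. A map $\alpha$ as in Theorem~\ref{thm:bodies} would thus satisfy $\alpha\ell_x=\ell_x+|x|^{1/2}e_1$ for all $x$. This is impossible: the lines $\ell_{-1},\ell_0,\ell_1$ are concurrent, while $\ell_{-1}+e_1,\ell_0,\ell_1+e_1$ are not.
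\end{example}

\begin{example}
The order $\eps$ in Theorem~\ref{thm:stability} cannot be improved. For functions, take $I(f)=(1+\eps)f$. For bodies, take $I(K)=(1+\eps)*K$. If $b$ and $b'$ are the centroids of $K$ and $K'$, then
$$d_S(I(K),I(K'))=(1+\eps)^n\,d_S\Big(K,K'+\frac\eps{1+\eps}(b-b')\Big).$$
For $q\leq\frac12$ this equals $(1+O(\eps))\,d_S(K,K')$, by \eqref{eq:lip} and Lemma~\ref{le:basic}(d). For $q>\frac12$ the same holds because $I$ moves both bodies by at most $C\eps\,d_S(K,K')$. Thus, for small $\eps$, the map $I$ is a $(1+C\eps,0)$-embedding. If $\alpha\neq\id$, then $\alpha K$ and $I(K)$ are disjoint for a suitable small ball $K$. If $\alpha=\id$, then $d_S(I(K),\alpha K)\geq n\eps V_n(K)$ for every $K$.
\end{example}

\footnotesize
\begin{thebibliography}{99}
\bibitem{acf} S.~Artstein-Avidan, A.~Chor and D.~Florentin, \emph{A full classification of the isometries of the class of ball-bodies}, arXiv:2503.02613.
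\bibitem{bridson_haefliger} M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.
\bibitem{calvo_oller} M.~Calvo and J.~M.~Oller, \emph{A distance between multivariate normal distributions based in an embedding into the Siegel group}, J. Multivariate Anal. 35 (1990), 223--242.
\bibitem{eberlein} P.~Eberlein, \emph{Geometry of Nonpositively Curved Manifolds}, University of Chicago Press, 1996.
\bibitem{eskin_farb} A.~Eskin and B.~Farb, \emph{Quasi-flats and rigidity in higher rank symmetric spaces}, J. Amer. Math. Soc. 10 (1997), 653--692.
\bibitem{florentin_segal} D.~I.~Florentin and A.~Segal, \emph{Stability of order preserving transforms}, arXiv:1510.03914.
\bibitem{gruber} P.~M.~Gruber, \emph{Isometries of the space of convex bodies of $E^d$}, Mathematika 25 (1978), 270--278.
\bibitem{gruber_lettl} P.~M.~Gruber and G.~Lettl, \emph{Isometries of the space of convex bodies in Euclidean space}, Bull. London Math. Soc. 12 (1980), 455--462.
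\bibitem{hyers_ulam} D.~H.~Hyers and S.~M.~Ulam, \emph{On approximate isometries}, Bull. Amer. Math. Soc. 51 (1945), 288--292.
\bibitem{john} F.~John, \emph{Rotation and strain}, Comm. Pure Appl. Math. 14 (1961), 391--413.
\bibitem{kim_samworth} A.~K.~H.~Kim and R.~J.~Samworth, \emph{Global rates of convergence in log-concave density estimation}, Ann. Statist. 44 (2016), 2756--2779.
\bibitem{kleiner_leeb} B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES 86 (1997), 115--197.
\bibitem{li_mussnig} B.~Li and F.~Mussnig, \emph{Metrics and isometries for convex functions}, arXiv:2010.12846 (2020).
\bibitem{lovasz_vempala} L.~Lov\'asz and S.~Vempala, \emph{The geometry of logconcave functions and sampling algorithms}, Random Structures Algorithms 30 (2007), 307--358.
\bibitem{lmr} M.~Lovri\'c, M.~Min-Oo and E.~A.~Ruh, \emph{Multivariate normal distributions parametrized as a Riemannian symmetric space}, J. Multivariate Anal. 74 (2000), 36--48.
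\bibitem{mostow} G.~D.~Mostow, \emph{Strong Rigidity of Locally Symmetric Spaces}, Princeton University Press, 1973.
\bibitem{schneider} R.~Schneider, \emph{Isometrien des Raumes der konvexen K\"orper}, Colloq. Math. 33 (1975), 219--224.
\bibitem{sturm} K.-T.~Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003), 357--390.
\end{thebibliography}

\end{document}
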